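\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}^+}
\newcommand{\Rt}{\mathcal{R}}
\newcommand{\Lip}{\mathbf{Lip}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Nowhere uniqueness for Lipschitz MDEs]{Nowhere uniqueness for Lipschitz measure differential equations and the sharp continuity condition}
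\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Lipschitz continuity in the flat metric does not make a measure differential equation well posed, even for smooth solutions. In every dimension, and for arbitrary Lipschitz growth and source terms, a classical model has arbitrarily small Lipschitz perturbations for which every datum that is neither singular nor stationary has a continuum of solutions on every time interval. The mean velocity can be smooth in space, solutions cannot be selected continuously, and the lattice scheme can diverge for a dense set of data. We also find the exact threshold. Among fields that are Lipschitz in space, a Lipschitz constant $1+C\omega(\tau)$ for the Euler step of length $\tau$ guarantees well-posedness if and only if $\omega$ satisfies Osgood's condition. Finally, for conservative equations, Lipschitz continuity in the Wasserstein distance $W_p$, $1\le p<\infty$, guarantees uniqueness if and only if $p>1$ and $d\geq 2$.
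\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent We study the Cauchy problem for the measure differential equation (MDE)
\begin{equation}\label{eq:MDE}
\dot\mu_t=V[\mu_t]\oplus c(\cdot,\mu_t)\,\mu_t\oplus s[\mu_t]
\end{equation}
in the cone $\M$ of finite nonnegative Borel measures on $\R^d$. The measure vector field (MVF) $V$ assigns to $\mu$ a distribution $V[\mu]$ of positions and velocities whose first marginal is $\mu$. The function $c$ is a rate of growth or decay, and $s[\mu]\in\M$ is a source.\\

\noindent The conservative equation is due to Piccoli \cite{P}. The source was added by Piccoli and Rossi \cite{PR}, and the growth term by D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski \cite{DGMS}. In \cite{DGMS}, solutions are obtained as subsequential limits of a lattice scheme when $V$, $c$ and $s$ are Lipschitz in the flat metric, and a uniqueness theory under these hypotheses alone is left open. For continuous dependence, the authors assume in addition that an Euler step of length $\tau$ has Lipschitz constant $1+C\tau$. This is their condition $(V_3)$, which covers the conditions used in \cite{P,PR}. Piccoli had already argued in \cite{P} that plain Lipschitz continuity is not the right hypothesis. However, the standard examples of non-uniqueness \cite{P,CCDP} rest on a Dirac mass that may or may not split, and they are compatible with a Lipschitz semigroup that selects one solution. They do not decide whether a Lipschitz MDE has unique smooth solutions, whether it has a continuous semigroup, whether the lattice scheme converges, or how much of $(V_3)$ is needed.\\

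\noindent We answer these four questions. The first three answers are negative, and the failure is not confined to special data or special models. Take a classical model, with any admissible $c$ and $s$, and let an arbitrarily small fraction of the mass choose between two opposite velocities. We construct a rule for this choice, smooth in space, for which the MVF stays Lipschitz while every non-singular, non-stationary solution branches in every time interval (Theorem \ref{thm:main}). With a smooth source, one can arrange that no initial datum at all has a unique solution. The field can be made to satisfy $(V_3)$ with $\tau$ replaced by any non-Osgood modulus $\omega(\tau)$. Conversely, for an Osgood modulus, every field that is Lipschitz in space gives a well-posed problem (Theorem \ref{thm:osgood}). This answers the fourth question for such fields. We also show that the phenomenon belongs to the flat and $W_1$ metrics: it disappears in $W_p$ for $p>1$ and $d\ge2$ (Theorem \ref{thm:Wp}).\\

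\noindent Theorem \ref{thm:main} is an analogue, at Lipschitz regularity, of the continuous ordinary differential equations of Lavrentieff \cite{La} and Hartman \cite{Ha}, which have several solutions through every point. It does not conflict with the well-posedness theory for nonlocal transport and structured population models \cite{CL,GLM,book}, where the velocity itself is Lipschitz in the measure. For continuity equations, Osgood's condition \cite{Os} on the spatial modulus of the velocity is studied in \cite{AB,IS}, and Colombo and Kumar \cite{CK} proved that it is sharp for divergence-free fields. Our velocities can be smooth in space, and the modulus concerns the dependence on the measure. For dissipative fields in $W_2$ there is a generation theory due to Cavagnari, Savar\'e and Sodini \cite{CSS1,CSS2}, and our proof of Theorem \ref{thm:Wp} follows their use of collision-free segments of discrete measures. The main construction borrows the transfer between successive frequencies from counterexamples of Pli\'s \cite{Pl}, and the alternation of sinusoidal shears from mixing \cite{Pi}. That the Wasserstein distance on the tangent bundle barely sees oscillating velocities was observed in \cite{P}.

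\section{Problem formulation and main results}

\noindent Put $\|\psi\|_{BL}=\max(\|\psi\|_\infty,|\psi|_{\Lip})$. For a signed measure, $\|\cdot\|$ always denotes the \textbf{flat norm}
\[
\|\mu\|=\sup\Big\{\int\psi\diff\mu:\ \|\psi\|_{BL}\le1\Big\},
\]
which on $\M$ is the total mass. We write $\M_c$ for the compactly supported measures in $\M$. Singular means singular with respect to Lebesgue measure. Spaces of curves carry the uniform distance.

\begin{definition}
A \textbf{solution} of \eqref{eq:MDE} is a continuous curve $\mu_\bullet:[0,T]\to\M$ such that, for all $f\in C_c^\infty(\R^d)$ and $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\int f\diff(\mu_t-\mu_0)=\int_0^t\Big[\int\nabla f(x)\cdot v\diff V[\mu_r](x,v)+\int f\diff Q[\mu_r]\Big]\diff r,
\end{equation}
where $Q[\mu]=c(\cdot,\mu)\mu+s[\mu]$. If $\mu_0\in\M_c$, we also require the supports to stay in a fixed ball. A measure is an \textbf{equilibrium} if the constant curve at that measure is a solution. A \textbf{selection} on a set of measures assigns to each of them a solution starting from it.
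\end{definition}

\noindent The standing hypotheses are those of \cite[Assumption 2.3]{DGMS}.

\begin{assumption}\label{ass}
The function $c$ is bounded and Lipschitz on $\R^d\times\M$. The map $s:\M\to\M$ is Lipschitz, and all $s[\mu]$ are supported in one ball. The MVF satisfies
\begin{equation}\label{V1}\tag{$V_1$}
\sup_{(x,v)\in\supp V[\mu]}|v|\le C\Big(1+\sup_{x\in\supp\mu}|x|\Big)
\end{equation}
and, for every $R$ and all $\mu,\nu$ supported in $B(0,R)$,
\begin{equation}\label{V2}\tag{$V_2$}
\|V[\mu]-V[\nu]\|\le C(R)\,\|\mu-\nu\|.
\end{equation}
\end{assumption}

\noindent The \textbf{lattice approximate solutions} of \cite{DGMS} are defined as follows. Let $\mathsf x_N$ and $\mathsf v_N$ round coordinates down to $N^{-2}\Z^d$ and $N^{-1}\Z^d$. Set $\mu^N_0=(\mathsf x_N)_\#\mu_0$ and, given $\mu=\mu^N_{l/N}$,
\begin{equation}\label{eq:LAS}
\mu^N_{l/N+\tau}=\int e^{\tau c(x,\mu)}\,\delta_{x+\tau\mathsf v_N(v)}\diff V[\mu](x,v)+\tau\,(\mathsf x_N)_\#s[\mu],\qquad 0\le\tau\le 1/N.
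\end{equation}
We use the following facts from \cite[Theorem 2.5 and Sections 4, 5]{DGMS}. Under Assumption \ref{ass}, for data with uniformly bounded masses and supports and for large $N$, these curves have uniformly bounded masses, supports and Lipschitz constants on $[0,T]$. For each $f$ they satisfy \eqref{eq:weak} up to a uniform error $O(1/N)$. Hence they are precompact, and their limit points as $N\to\infty$ are solutions.\\

\noindent A \textbf{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ such that $\omega(1)=1$ and $\omega(\tau)/\tau$ is nonincreasing. In particular, $\omega(\tau)\ge\tau$. It is \textbf{Osgood} if $\int_0^1\diff\tau/\omega(\tau)=\infty$. For instance, $\tau(1+|\log\tau|)$ is Osgood and $\tau(1+\frac12|\log\tau|)^2$ is not. Let $E_\tau\mu=(x+\tau v)_\#V[\mu]$ be the Euler step. We consider the condition
\begin{equation}\label{V3}\tag{$V_3^\omega$}
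\|E_\tau\mu-E_\tau\nu\|\le\big(1+C(R)\,\omega(\tau)\big)\,\|\mu-\nu\|,\qquad 0<\tau\le1,
\end{equation}
for every $R$ and all $\mu,\nu$ supported in $B(0,R)$. Condition $(V_3)$ of \cite{DGMS} is the case $\omega(\tau)=\tau$.

\begin{definition}
An MVF is \textbf{regular} if $V[\mu]=\mu\otimes\kappa_{x,\mu}$ for probability measures $\kappa_{x,\mu}$, defined for all $x\in\R^d$, such that
\[
\supp\kappa_{x,\mu}\subset B(0,C(R)),\qquad W_1(\kappa_{x,\mu},\kappa_{y,\mu})\le C(R)\,|x-y|
\]
whenever $\supp\mu\subset B(0,R)$. We call $\kappa$ its \textbf{kernel} and $\int v\diff\kappa_{x,\mu}(v)$ its \textbf{mean velocity}.
\end{definition}

\noindent We can now state the main theorem. The simplest example of the field $V^0$ in it is $\mu\otimes\delta_{b^0(x)}$ with $b^0$ bounded and Lipschitz.

\begin{theorem}[Nowhere uniqueness]\label{thm:main}
Let $d\ge1$, $\varepsilon\in(0,1)$, and let $\omega$ be a non-Osgood modulus. Let $V^0,c,s$ satisfy Assumption \ref{ass}. Suppose that $V^0$ is regular, satisfies $(V_3)$, and has a mean velocity $b^0$ that is bounded and Lipschitz on $\R^d\times\M$. Then there is a continuous $h:\R^d\times\M\to[-1,1]$, with $\sup_\mu\|h(\cdot,\mu)\|_{C^m}<\infty$ for every $m$, such that
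\begin{equation}\label{eq:V}
V[\mu]=(1-\varepsilon)V^0[\mu]+\varepsilon\,\mu\otimes\Big(\frac{1+h(x,\mu)}2\,\delta_{e_1}+\frac{1-h(x,\mu)}2\,\delta_{-e_1}\Big)
\end{equation}
is regular and satisfies \eqref{V1}, \eqref{V2} and \eqref{V3}, and the following holds for \eqref{eq:MDE}. Let $T>0$, let $\mu_0\in\M_c$ not be an equilibrium, and let $O$ be a neighbourhood of $\mu_0$.
\begin{itemize}
\item[(i)] If $\mu_0$ is not singular, there is a continuum of solutions on $[0,T]$ starting from $\mu_0$.
\item[(ii)] For large $R$, there is no continuous selection on $\{\mu\in O:\supp\mu\subset B(0,R)\}$.
\item[(iii)] If $s$ and the kernel of $V^0$ do not depend on $\mu$, then $O\cap\M_c$ contains a datum whose lattice approximate solutions do not converge on $[0,T]$.
\end{itemize}
\end{theorem}

\begin{remark}
Suppose that $b^0(\cdot,\mu)$, $c(\cdot,\mu)$ and the density of $s[\mu]$ are bounded in every $C^m$. By formula \eqref{eq:rep} below, all solutions with a smooth datum then have densities bounded in every $C^m$. In this case (i) gives a continuum of smooth solutions.
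\end{remark}

\begin{corollary}\label{cor:examples}
Let $d\ge1$ and let $\omega$ be a non-Osgood modulus. In each of the following cases there is a regular MVF with velocities $\pm e_1$ that satisfies \eqref{V1}, \eqref{V2} and \eqref{V3}, and for which the stated conclusion holds on every time interval.
\begin{itemize}
\item[(a)] $c=0$ and $s=0$. Every non-singular $\mu_0\in\M_c$ has a continuum of solutions. There is no Lipschitz semigroup of solutions, even on the compactly supported probability measures.
\item[(b)] $c\ge0$ satisfies Assumption \ref{ass}, and $s$ is a fixed probability density in $C_c^\infty(\R^d)$. Every $\mu_0\in\M_c$ has a continuum of solutions.
\end{itemize}
In both cases the lattice scheme fails to converge for a dense set of data in $\M_c$.
\end{corollary}

\noindent The restriction on $\omega$ is exactly what is needed.

\begin{theorem}[Well-posedness under Osgood's condition]\label{thm:osgood}
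Let $d\ge1$ and let Assumption \ref{ass} hold. Suppose that $V$ is regular and satisfies \eqref{V3} with an Osgood modulus. Then every $\mu_0\in\M_c$ has exactly one solution on $[0,T]$, and the whole sequence of lattice approximate solutions converges to it. The solution depends uniformly continuously on data of uniformly bounded mass and support.
\end{theorem}

\noindent Thus, in the class of regular fields, each of uniqueness, existence of a continuous selection, and convergence of the lattice scheme follows from Assumption \ref{ass} and \eqref{V3} if and only if $\omega$ is Osgood. The last result identifies the Wasserstein distances in which the Cauchy--Lipschitz theorem is true. It does not assume regularity.

\begin{theorem}\label{thm:Wp}
Let $d\ge2$, $1<p<\infty$, $c=0$ and $s=0$. Suppose that $V$ satisfies \eqref{V1} and that $W_p(V[\mu],V[\nu])\le L\,W_p(\mu,\nu)$ for probability measures supported in $B(0,R)$. Then any two solutions with values in this set of measures satisfy
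\[
W_p(\mu_t,\nu_t)\le e^{Lt}\,W_p(\mu_0,\nu_0).
\]
If $p=1$ or $d=1$, uniqueness can fail under the same hypotheses.
\end{theorem}

\noindent The paper is organized as follows. Section \ref{sec:flat} contains estimates for classical flows near a transversal hypersurface. In Section \ref{sec:cascade} we construct a perturbation that makes solutions branch on one such hypersurface. In Section \ref{sec:main} we superpose countably many of these perturbations and prove Theorem \ref{thm:main} and Corollary \ref{cor:examples}. Theorem \ref{thm:osgood} is proved in Section \ref{sec:osgood}, and Theorem \ref{thm:Wp} in Appendix \ref{app}.

\section{Flow boxes in the flat norm}\label{sec:flat}

\noindent For a regular field with mean velocity $b$, identity \eqref{eq:weak} is the weak form of
\begin{equation}\label{eq:CE}
\partial_t\mu_t+\operatorname{div}\big(b(\cdot,\mu_t)\mu_t\big)=Q[\mu_t].
\end{equation}
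Along a solution, the derivative of $\int f\diff\mu_t$ is $\Rt^b_f(\mu_t)$, where
\[
\Rt_f^b(\mu)=\int\nabla f\cdot b(\cdot,\mu)\diff\mu+\int f\diff Q[\mu].
\]
We call a function on $\R^d\times\M$ \textbf{classical} if it is bounded and Lipschitz. We call it \textbf{admissible} if it is bounded, Lipschitz in $x$ uniformly in $\mu$, and continuous in $\mu$ uniformly in $x$. If $b$ is admissible, every solution of \eqref{eq:CE} solves a linear equation with Lipschitz coefficients. It is therefore given by characteristics \cite{Ma,book}:
\begin{equation}\label{eq:rep}
\mu_t=(X_{0,t})_\#(w_{0,t}\,\mu_0)+\int_0^t(X_{r,t})_\#\big(w_{r,t}\,s[\mu_r]\big)\diff r.
\end{equation}
Here $X_{r,t}$ is the flow of $b(\cdot,\mu_t)$ and $w_{r,t}=\exp\int_r^tc(X_{r,r'},\mu_{r'})\diff r'$. The flow is bi-Lipschitz, so non-singular measures stay non-singular. The mass and the Lipschitz constant in time of a solution are bounded in terms of $\|\mu_0\|$, $T$, $\|b\|_\infty$, $c$ and $s$.\\

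\noindent For the rest of this section, fix a classical velocity $a$ and $M\ge1$. The contraction principle applied to \eqref{eq:rep} gives a unique solution $\Phi_t\mu$ with velocity $a$ and datum $\mu$. We write $X_t^\mu$ for the corresponding map $X_{0,t}$.

\begin{lemma}\label{lem:flow}
For $\mu,\nu\in\M$ of mass at most $M$ and $t,t'\in[0,1]$, we have $\|X^\mu_t-\id\|_{BL}\le Ct$ and
\begin{gather}
\|\Phi_t\mu-\Phi_{t'}\nu\|+\|X_t^\mu-X_{t'}^\nu\|_\infty\le C\big(\|\mu-\nu\|+|t-t'|\big),\label{eq:flow1}\\
\|\Phi_t\nu-\Phi_t\mu-(X^\mu_t)_\#(\nu-\mu)\|\le Ct\,\|\nu-\mu\|.\label{eq:flow2}
\end{gather}
\end{lemma}

\begin{proof}
Let $J(t)=\int_0^t\|\Phi_r\mu-\Phi_r\nu\|\diff r$. By Gronwall's lemma, $\|X_{r,t}-\id\|_{BL}+\|w_{r,t}-1\|_{BL}\le C(t-r)$. Moreover, the maps $X_{r,t}$ and $w_{r,t}$ of the two solutions differ by at most $CJ(t)$ in the supremum norm. Subtracting the two formulas \eqref{eq:rep}, we bound the left-hand side of \eqref{eq:flow2} by $Ct\|\nu-\mu\|+CJ(t)$. A second use of Gronwall's lemma gives $J(t)\le Ct\|\nu-\mu\|$, and all claims follow.
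\end{proof}

\noindent Now fix $f\in C_c^\infty(\R^d)$ and put
\[
F(\mu)=\int f\diff\mu,\qquad U=\{\mu\in\M:\ \|\mu\|<M,\ \Rt^a_f(\mu)>1\}.
\]
On the open set $U$, the function $F$ serves as a clock. Since $\Rt^a_f$ is Lipschitz on bounded sets, there is $\bar\lambda\in(0,\frac12]$ such that $\Rt^a_f(\Phi_t\mu)\ge\frac12$ for $\mu\in U$ and $t\le2\bar\lambda$. For $\theta\in\R$ and $0<\lambda\le\bar\lambda$, let
\[
U(\theta,\lambda)=\{\mu\in U:\ \theta-\lambda\le F(\mu)\le\theta\}.
\]
For $\mu$ in this set there is a unique $t(\mu)\in[0,2\bar\lambda]$ with $F(\Phi_{t(\mu)}\mu)=\theta$, and $t(\mu)\le2\lambda$. Define
\[
\Pi_\theta\mu=\Phi_{t(\mu)}\mu,\qquad Y^\mu_\theta=X^\mu_{t(\mu)}.
\]
The constants in the next two lemmas do not depend on $\theta$ or $\lambda$.

\begin{lemma}\label{lem:box}
For $\mu,\nu\in U(\theta,\lambda)$, we have $|Y_\theta^\mu-\id|_{\Lip}\le C\lambda$ and
\begin{gather}
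\|\Pi_\theta\mu-\Pi_\theta\nu\|+\|Y^\mu_\theta-Y^\nu_\theta\|_\infty\le C\|\mu-\nu\|,\label{eq:box1}\\
\|\Pi_\theta\nu-\Pi_\theta\mu-(Y_\theta^\mu)_\#(\nu-\mu)\|\le C\lambda\|\nu-\mu\|+C|F(\nu)-F(\mu)|.\label{eq:box2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:flow}, $\|Y^\mu_\theta-\id\|_{BL}\le C\lambda$, so $\|f\circ Y_\theta^\mu-f\|_{BL}\le C\lambda$. The function $t\mapsto F(\Phi_t\nu)$ has slope at least $\frac12$ on $[0,2\bar\lambda]$. Together with \eqref{eq:flow2}, this gives
\[
|t(\mu)-t(\nu)|\le2\,|F(\Phi_{t(\mu)}\nu)-F(\Phi_{t(\mu)}\mu)|\le2|F(\nu)-F(\mu)|+C\lambda\|\nu-\mu\|.
\]
It remains to apply \eqref{eq:flow1} and \eqref{eq:flow2}.
\end{proof}

\noindent The map $\Pi_\theta$ is constant along the orbits of $\Phi$. The next lemma describes how it changes when the velocity is perturbed.

\begin{lemma}[Variation of constants]\label{lem:var}
Let $z$ be an admissible scalar function. Let $\mu_\bullet$ solve \eqref{eq:CE} with velocity $a+ze_1$ on an interval, in whose interior $\mu_t\in U(\theta,\lambda)$ and $F(\mu_t)<\theta$. Put $z_t=z(\cdot,\mu_t)$. If $\phi\in C_b^2(\R^d)$ and $\|\phi\|_{BL}\le1$, then $P(t)=\int\phi\diff\Pi_\theta\mu_t$ is Lipschitz, and for almost every $t$
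\[
\Big|P'(t)-\int\partial_1\phi\big(Y_\theta^{\mu_t}(x)\big)\,z_t(x)\diff\mu_t(x)\Big|\le C\lambda\|z_t\|_\infty+C\|z_t\,\mu_t\|.
\]
In particular, $|P'(t)|\le C\|z_t\|_\infty$. The constants do not depend on $z$ or $\phi$.
\end{lemma}

\begin{proof}
Lipschitz continuity follows from \eqref{eq:box1}. Fix $t$, let $\tau\downarrow0$, and put $\mu=\Phi_\tau\mu_t$ and $\nu=\mu_{t+\tau}$. For small $\tau$, both lie in $U(\theta,\lambda)$, and $\Pi_\theta\mu=\Pi_\theta\mu_t$. By \eqref{eq:rep},
\[
\mu=\big(\id+\tau a(\cdot,\mu_t)\big)_\#\mu_t+\tau Q[\mu_t]+o(\tau)
\]
in the flat norm, and the same holds for $\nu$ with $a+ze_1$ in place of $a$. Hence $\nu=(\id+\tau z_te_1)_\#\mu+o(\tau)$. It follows that
\[
\|\nu-\mu\|\le M\tau\|z_t\|_\infty+o(\tau),\qquad F(\nu)-F(\mu)=\tau\int\partial_1f\,z_t\diff\mu_t+o(\tau).
\]
For $Y=Y_\theta^\mu$, we have $|Y(x+\tau z_t(x)e_1)-Y(x)-\tau z_t(x)e_1|\le C\lambda\tau\|z_t\|_\infty$. Thus
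\[
\Big|\int\phi\circ Y\diff(\nu-\mu)-\tau\int\partial_1\phi(Y)\,z_t\diff\mu\Big|\le C\lambda\tau\|z_t\|_\infty+o(\tau).
\]
Insert these estimates into \eqref{eq:box2} and divide by $\tau$. Since $\mu\to\mu_t$ and $Y\to Y^{\mu_t}_\theta$ uniformly, the claim follows.
\end{proof}

\section{Construction of the cascade}\label{sec:cascade}

\noindent We keep $a,M,f,U$ from Section \ref{sec:flat}. We also fix a level $\theta\in\R$ and a Lipschitz function $\xi:\M\to[0,1]$ that vanishes outside $U$. Constants may depend on these data, but not on the index $k$ below.\\

\noindent The idea is as follows. A bounded flux with mean zero on cells of size $r$ has flat norm $O(r)$, yet it can change a $1$-Lipschitz observable of wavelength $r$ at unit speed. Its amplitude may therefore depend on the measure with a Lipschitz constant of order $1/r$ without violating \eqref{V2}. We use such fluxes to let an observable of wavelength $2^{-k}$ drive one of wavelength $2^{1-k}$, with a large gain and in a short time. These times are summable, so a difference can come in from $k=\infty$.\\

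\noindent Let $\omega$ be non-Osgood and $r_k=2^{-k}$. Then $\sum_kr_k/\omega(r_k)\le2\int_0^1\diff\tau/\omega(\tau)<\infty$. Choose $\Lambda_k\ge2$ such that $\Lambda_k\to\infty$ and $\sum_k\Lambda_k^5r_k/\omega(r_k)<\infty$, and put
\[
\lambda_k=\Lambda_k^4\frac{r_k}{\omega(r_k)},\qquad\sigma_k=\sum_{j>k}\lambda_j,\qquad\ell_k=\frac1{\Lambda_1\cdots\Lambda_k}.
\]
These sequences depend only on $\omega$. They satisfy
\begin{equation}\label{eq:par}
\lambda_k\ge r_k,\qquad\Lambda_k\lambda_k\to0,\qquad\Lambda_k^5r_k\to0,\qquad\ell_{k-1}r_k^{-m}\to0\quad\text{for every }m.
\end{equation}
From now on, $k$ is so large that $2\sigma_{k-2}\le\bar\lambda$.\\

\noindent\underline{\it Observables.} On $U(\theta+\sigma_{k-1},\bar\lambda)$, set
\[
\phi_k(x)=r_k\sin\frac{x\cdot e_1}{r_k},\qquad P_k(\mu)=\int\phi_k\diff\Pi_{\theta+\sigma_{k-1}}\mu,\qquad Y_k^\mu=Y^\mu_{\theta+\sigma_{k-1}}.
\]
By \eqref{eq:box1}, $P_k$ is $C$-Lipschitz. We extend it to $\M$ with the same constant, using McShane's theorem.\\

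\noindent\underline{\it Fluxes.} Fix a smooth $\chi\ge0$, supported in $[-1,1]^d$, with $\sum_{j\in\Z^d}\chi(\cdot-j)=1$. For given $k$, put $x^j=r_kj$ and $\chi_j=\chi(\cdot/r_k-j)$. Sums over $j$ run over the at most $Cr_k^{-d}$ indices with $|x^j|\le M+\sqrt d$. Thus $\sum_j\chi_j\le1$, with equality on $B(0,M)$. For $l\in\{k,k-1\}$, let $y_{j,l}$ be a $C$-Lipschitz extension to $\M$ of the function $\mu\mapsto(Y_l^\mu(x^j)-x^j)\cdot e_1$. Define vectors in $\R^2$ by
\[
g_j(x,\mu)=\Big(\cos\frac{x\cdot e_1+y_{j,k}(\mu)}{r_k},\ \cos\frac{x\cdot e_1+y_{j,k-1}(\mu)}{r_{k-1}}\Big)^{T},\qquad
\bar g_j(\mu)=\frac{\int\chi_jg_j\diff\mu}{\int\chi_j\diff\mu+r_k^{d+1}}.
\]
Then
\begin{equation}\label{eq:mean}
\int\chi_j(g_j-\bar g_j)\diff\mu=r_k^{d+1}\bar g_j.
\end{equation}
Consequently, the matrix
\begin{equation}\label{eq:G}
\begin{split}
G_k(\mu)&=\sum_j\int\chi_j\,g_j(g_j-\bar g_j)^T\diff\mu\\
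&=\sum_j\int\chi_j\,(g_j-\bar g_j)(g_j-\bar g_j)^T\diff\mu+r_k^{d+1}\sum_j\bar g_j\bar g_j^T
\end{split}
\end{equation}
is symmetric and nonnegative. We may therefore define
\[
\gamma_k(\mu)=\big(G_k(\mu)+\Lambda_k^{-2}I\big)^{-1}(0,1)^T,\qquad
H_k(x,\mu)=\gamma_k(\mu)\cdot\sum_j\chi_j(x)\big(g_j(x,\mu)-\bar g_j(\mu)\big).
\]
Note that $|\gamma_k|\le\Lambda_k^2$ and $|H_k|\le3|\gamma_k|$.\\

\noindent\underline{\it Perturbations.} Let $\zeta_k$ be the tent function with integral one supported in $[\theta+\sigma_k,\theta+\sigma_{k-1}]$, an interval of length $\lambda_k$. Let $A=1+\sup_{\|\mu\|\le M}|\Rt^a_f(\mu)|$. The \textbf{cascade} with data $(a,M,f,\theta,\xi)$ is the sequence
\begin{equation}\label{eq:uk}
u_k(x,\mu)=4A\,\ell_{k-1}\sin\Big(\frac{P_k(\mu)}{\ell_k}\Big)\,\xi(\mu)\,\zeta_k(F(\mu))\,H_k(x,\mu).
\end{equation}
For each $\mu$, at most one of the functions $u_k(\cdot,\mu)$ is nonzero.\\

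\noindent We measure a function $u:\R^d\times\M\to\R$ in two ways. First, $|u|_m$ is the supremum of the norms of its $x$-derivatives of order at most $m$. Second, $[u]$ is the least constant such that
\[
\Big|\int\Psi(x)\big(u(x,\mu)-u(x,\nu)\big)\diff\nu(x)\Big|\le[u]\,\omega(\tau)\,\|\mu-\nu\|
\]
for all $\mu,\nu\in\M$, all $\tau\in(0,1]$, and all $\Psi$ with $\|\Psi\|_\infty\le\tau$ and $|\Psi|_{\Lip}\le1$.

\begin{lemma}\label{lem:size}
Each $u_k$ is classical. As $k\to\infty$, we have $[u_k]\to0$ and $|u_k|_m\to0$ for every $m$. Moreover, for $\Psi$ and $\tau$ as above and $\|\nu\|\le M$,
\begin{equation}\label{eq:cancel}
\Big|\int\Psi\,H_k(\cdot,\nu)\diff\nu\Big|\le C\,|\gamma_k(\nu)|\min(\tau,r_k).
\end{equation}
\end{lemma}

\begin{proof}
The bound by $\tau$ in \eqref{eq:cancel} is immediate. For the bound by $r_k$, write $\Psi=\Psi(x^j)+O(r_k)$ on $\supp\chi_j$ and use \eqref{eq:mean}. Next, $|u_k|_m\le C_m\ell_{k-1}\Lambda_k^2\lambda_k^{-1}r_k^{-m}$, which tends to zero by \eqref{eq:par}.

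Write $u_k=\alpha\widetilde H$, where $\alpha=\ell_{k-1}\sin(P_k/\ell_k)$ and $\widetilde H=4A\,\xi\,\zeta_k(F)H_k$. Then $|\alpha|\le\ell_{k-1}$ and $|\alpha|_{\Lip}\le C\Lambda_k$. The functions $\chi_j$ and $g_j$ are $C/r_k$-Lipschitz, the denominators in $\bar g_j$ are at least $r_k^{d+1}$, and $\Lambda_k^2,\lambda_k^{-1}\le C/r_k$. Hence, on $\R^d\times\{\|\mu\|\le2M\}$, the supremum and the Lipschitz constant of $\widetilde H$ are at most $Cr_k^{-m_0}$, where $m_0$ depends only on $d$. Since $\widetilde H=0$ for $\|\mu\|\ge M$, the function $u_k$ is classical. Furthermore,
\[
\|\nu\|\,\|\widetilde H(\cdot,\mu)-\widetilde H(\cdot,\nu)\|_\infty\le Cr_k^{-m_0}\|\mu-\nu\|\qquad\text{for all }\mu,\nu\in\M.
\]
Here we used that, if one mass exceeds $2M$ and the other is below $M$, then both are at most $2\|\mu-\nu\|$. Now split
\[
u_k(\cdot,\mu)-u_k(\cdot,\nu)=\big(\alpha(\mu)-\alpha(\nu)\big)\widetilde H(\cdot,\nu)+\alpha(\mu)\big(\widetilde H(\cdot,\mu)-\widetilde H(\cdot,\nu)\big).
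\]
By \eqref{eq:cancel}, the integral in the definition of $[u_k]$ is at most
\[
C\Big(\frac{\Lambda_k^3}{\lambda_k}\min(\tau,r_k)+\ell_{k-1}r_k^{-m_0}\tau\Big)\|\mu-\nu\|.
\]
The two monotonicity properties of a modulus give $\omega(r_k)\min(\tau/r_k,1)\le\omega(\tau)$. Therefore $[u_k]\le C(\Lambda_k^{-1}+\ell_{k-1}r_k^{-m_0})\to0$.
\end{proof}

\noindent The next lemma is where non-singularity is used.

\begin{lemma}\label{lem:gram}
Suppose that $\mu\ge\varrho\diff x$, where $0\le\varrho\le n$ and $\int_{B(0,M)}\varrho\diff x\ge1/n$. Then $G_k(\mu)\ge I/C$, with $C$ depending only on $n$, $M$ and $d$.
\end{lemma}

\begin{proof}
Consider the functions
\[
y\mapsto p_1\cos(y+\alpha_1)+p_2\cos(y/2+\alpha_2)-\alpha_3
\]
on $[-1,1]$, where $p\in\R^2$, $|p|=1$, $\alpha_1,\alpha_2\in\R$ and $|\alpha_3|\le2$. They form a compact subset of $C([-1,1])$, and each has finitely many zeros. Hence the set where such a function has absolute value below $\beta$ has measure at most $\epsilon(\beta)$, where $\epsilon(\beta)\to0$ as $\beta\to0$.

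It follows that $|p\cdot(g_j-\bar g_j)|\ge\beta$ on $\supp\chi_j$, except on a set of volume at most $C\epsilon(\beta)r_k^d$. By \eqref{eq:G}, $p^TG_k(\mu)p\ge\beta^2\big(1/n-Cn\epsilon(\beta)\big)$. Choose $\beta$ small.
\end{proof}

\begin{definition}\label{def:branch}
A measure $\mu_*\in\M_c$ is a \textbf{branching point} of an admissible velocity $b$ if there are a cascade $(u_k)_{k\ge k_*}$, with data $(a,M,f,\theta,\xi)$, and a neighbourhood $\mathcal N$ of $\mu_*$ such that:
\begin{itemize}
\item $F(\mu_*)=\theta$, and $\mu_*$ is non-singular and supported in the open ball $B(0,M)$;
\item on $\mathcal N$ we have $\xi=1$ and $b=a+\big(\sum_{k\ge k_*}u_k+q\big)e_1$ for a scalar function $q$;
\item $\|q(\cdot,\mu)\|_\infty\le\ell_k$ whenever $\mu\in\mathcal N$, $k\ge k_*$ and $|F(\mu)-\theta|\le\sigma_{k-1}$.
\end{itemize}
\end{definition}

\noindent To probe a branching point, we move a small bump of mass along a short segment. Fix a point $\bar x$ with $\dist(\bar x,\supp f)>1$, and smooth probability densities $\rho_K$ supported in $B(\bar x,r_K^2)$. For $A'>0$, define the arcs
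\begin{equation}\label{eq:arc}
\Gamma_K(\mu)=\big\{\mu+m_K\,\rho_K(\cdot-\alpha e_1):\ |\alpha|\le2\pi r_K\big\},\qquad m_K=A'\ell_K/r_K.
\end{equation}
We take the $\rho_K$ to be rescalings of one function. By \eqref{eq:par}, the added bumps then tend to zero in every $C^m$. The arc has diameter at most $4\pi A'\ell_K$, and for large $K$ the clock $F$ equals $F(\mu)$ on it.

\begin{proposition}[Instability]\label{prop:inst}
Let $\mu_*$ be a branching point of $b$ and let $T>0$. There are $A',\varepsilon_0,K_0>0$ with the following property. Suppose that $K\ge K_0$ and that $\mu\in\M_c$ satisfies
\begin{equation}\label{eq:near}
\|\mu-\mu_*\|<\varepsilon_0,\qquad\mu\ge\tfrac12\mu_*,\qquad|F(\mu)-\theta|\le\sigma_K.
\end{equation}
Then every connected set $\mathcal K$ of solutions of \eqref{eq:CE} on $[0,T]$ whose set of initial values equals $\Gamma_K(\mu)$ has diameter at least $\varepsilon_0$.
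\end{proposition}

\begin{proof}
\underline{\it Preparation.} Let $z=(b-a)\cdot e_1$, so that $z=\sum_ku_k+q$ on $\mathcal N\subset U$. Since $z(\cdot,\mu_*)=0$, we may shrink $\mathcal N$ so that $\frac12\le\Rt_f^b\le A$ on $\mathcal N$. It suffices to treat small $T$. We fix $T\le1$ and $\varepsilon_1>0$ so that all solutions starting within $2\varepsilon_1$ of $\mu_*$ stay in $\mathcal N$. We shall take $\varepsilon_0\le\varepsilon_1$, and $K_0$ so large that $m_K<\varepsilon_1$.

The measure $\frac12\mu_*$ dominates a nonzero bounded density with compact support in $B(0,M)$. By \eqref{eq:rep}, after decreasing $T$, Lemma \ref{lem:gram} applies with one $n$ to all values $\mu_t$ of all solutions in $\mathcal K$. At these measures, for all $k$,
\begin{equation}\label{eq:gamma}
|\gamma_k|\le C,\qquad G_k\gamma_k=(0,1)^T+O(\Lambda_k^{-2}).
\end{equation}

Let $k_0>k_*$ satisfy $4\sigma_{k_0}<T$; it will be increased below. For $k_0\le k\le K$, each solution in $\mathcal K$ has a unique time $t_k$ with $F(\mu_{t_k})=\theta+\sigma_k$. Define
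\[
p_k(\mu_\bullet)=P_k(\mu_{t_k}).
\]
Since $F(\mu_t)$ has slope at least $\frac12$, both $t_k$ and $p_k$ are $C$-Lipschitz functions on $\mathcal K$. The numbers $I_k=\int_0^T\zeta_k(F(\mu_t))\diff t$ satisfy $I_k\le2$ for all $k$, and $I_k\ge1/A$ for $k_0<k\le K$. On $[0,t_k]$ we have $|F(\mu_t)-\theta|\le\sigma_k$, so \eqref{eq:uk} and \eqref{eq:gamma} give
\[
\int_0^{t_k}\|z(\cdot,\mu_t)\|_\infty\diff t\le C\sum_{j>k}\ell_{j-1}+\ell_{k+1}\le C\ell_k.
\]
Lemma \ref{lem:var} now yields
\begin{equation}\label{eq:past}
|P_l(\mu_{t_k})-P_l(\mu_0)|\le C_1\ell_k\qquad\text{for }l\in\{k,k-1\}.
\end{equation}
So far, no constant depends on $A'$ or $k_0$. We set $A'=2\pi+2C_1$ and prove by downward induction that
\begin{equation}\label{eq:claim}
\osc_{\mathcal K}p_k>2\pi\ell_k\qquad\text{for }k_0\le k\le K.
\end{equation}

\noindent\underline{\it The case $k=K$.} Let $\mu^\alpha$ be the point of the arc with parameter $\alpha$, and let $Y=Y_K^{\mu^0}$. By \eqref{eq:box2} with $\lambda=2\sigma_{K-1}$,
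\[
P_K(\mu^\alpha)=\text{const}+A'\ell_K\Big(\sin\frac{Y(\bar x+\alpha e_1)\cdot e_1}{r_K}+O(r_K+\sigma_{K-1})\Big),
\]
where the first term does not depend on $\alpha$. For large $K$ we have $|Y-\id|_{\Lip}\le\frac12$, so the argument of the sine covers a full period. Thus the oscillation of $P_K$ on the arc exceeds $A'\ell_K$. By \eqref{eq:past} and the choice of $A'$, \eqref{eq:claim} holds for $k=K$.\\

\noindent\underline{\it From $k$ to $k-1$.} Let $k_0<k\le K$ and $t\in[t_k,t_{k-1}]$. Then $z=u_k+q$ with $|q|\le\ell_k$. Put $\lambda'_k=\lambda_k$ and $\lambda'_{k-1}=\lambda_k+\lambda_{k-1}$, so that $\mu_t\in U(\theta+\sigma_{l-1},\lambda'_l)$ for $l\in\{k,k-1\}$.

By Lemma \ref{lem:box}, the oscillation of $Y_l^{\mu_t}-\id$ on $\supp\chi_j$ is at most $C\lambda_l'r_k$. On that set, $\partial_1\phi_l(Y_l^{\mu_t})$ therefore differs from the corresponding component of $g_j$ by $O(\lambda'_l)$. Hence \eqref{eq:G} and \eqref{eq:gamma} give
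\[
\int\partial_1\phi_l(Y_l^{\mu_t})\,H_k(\cdot,\mu_t)\diff\mu_t=\mathbf 1_{l=k-1}+O(\lambda_l'+\Lambda_k^{-2}).
\]
Also, $\|H_k(\cdot,\mu_t)\mu_t\|\le Cr_k$ by \eqref{eq:cancel}. From Lemma \ref{lem:var} we obtain
\[
\frac{\diff}{\diff t}P_l(\mu_t)=4A\ell_{k-1}\zeta_k(F(\mu_t))\Big[\mathbf 1_{l=k-1}\sin\frac{P_k(\mu_t)}{\ell_k}+O(\lambda'_l+\Lambda_k^{-2}+r_k)\Big]+O(\ell_k).
\]

Below, $o(\cdot)$ refers to $k\to\infty$ and is uniform in $K$, $\mu$ and the solution. Take $l=k$. Since $\ell_{k-1}=\Lambda_k\ell_k$ and $t_{k-1}-t_k\le2\lambda_k$, \eqref{eq:par} gives
\[
|P_k(\mu_t)-p_k|\le C\ell_k\Lambda_k\big(\lambda_k+\Lambda_k^{-2}+r_k\big)=o(\ell_k).
\]
So the sine is almost constant on $[t_k,t_{k-1}]$. Taking $l=k-1$ and integrating, we find
\[
p_{k-1}=P_{k-1}(\mu_{t_k})+4AI_k\,\ell_{k-1}\sin(p_k/\ell_k)+o(\ell_{k-1}).
\]
By \eqref{eq:past} and the bound on the diameter of the arc, the first term on the right has oscillation $O(\ell_k)=o(\ell_{k-1})$ on $\mathcal K$. By \eqref{eq:claim} and connectedness, $\sin(p_k/\ell_k)$ takes both values $1$ and $-1$ on $\mathcal K$. Since $AI_k\ge1$, we conclude that $\osc_{\mathcal K}p_{k-1}\ge(8-o(1))\ell_{k-1}$. This exceeds $2\pi\ell_{k-1}$ if $k_0$ is large enough, independently of $K$ and $\mu$.\\

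\noindent Fix such a $k_0$ and take $K_0\ge k_0$. Since $p_{k_0}$ is $C$-Lipschitz, \eqref{eq:claim} shows that $\mathcal K$ has diameter at least $\ell_{k_0}/C$. Set $\varepsilon_0=\min(\varepsilon_1,\ell_{k_0}/C)$.
\end{proof}

\section{Proof of the non-uniqueness result}\label{sec:main}

\noindent We first place cascades so densely that no moving non-singular solution can avoid them.

\begin{proposition}\label{prop:dense}
Let $b_1$ be a classical velocity and $\varepsilon\in(0,1)$. There is a function $u$, a uniform limit of classical functions, such that $|u|_1+[u]\le\varepsilon$, $|u|_m<\infty$ for all $m$, and $b=b_1+ue_1$ has the following property. If $\mu_0\in\M_c$ is neither singular nor an equilibrium of \eqref{eq:CE}, then every solution on $[0,T]$ starting from $\mu_0$ is at a branching point of $b$ at some time $t_*<T$.
\end{proposition}

\begin{proof}
Choose $f_i\in C_c^\infty(\R^d)$ so that every $f\in C_c^\infty(\R^d)$ is the limit in $C^1_b$ of a subsequence. Let $F_i(\mu)=\int f_i\diff\mu$. We construct $u=\sum_{i\ge1}u^i$ by induction, writing
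\[
b_i=b_1+\sum_{j<i}u^je_1,\qquad\Rt_i=\Rt^{b_i}_{f_i}.
\]
Each $u^i$ will be a sum of cascades with clock $F_i$ and with levels in a finite set $\Theta_i$. We shall ensure that
\begin{equation}\label{eq:small}
|u^i|_i+[u^i]\le\frac{\varepsilon\,2^{-i-2}}{1+\max_{j\le i}(j+2)\|\nabla f_j\|_\infty}.
\end{equation}

This bound has three consequences. First, $\Rt_i$ is Lipschitz on bounded sets, because $|u^j|_1$ and $[u^j]$ are finite. Second, solutions with the final velocity $b$ and mass at most $i$ are $L_i$-Lipschitz in time, where $L_i$ depends only on $i,b_1,c,s$. Third, for every $j$, solutions with velocity $b$ satisfy
\begin{equation}\label{eq:clock}
\Big|\frac{\diff}{\diff t}F_j(\mu_t)-\Rt_j(\mu_t)\Big|\le\frac14\qquad\text{for almost every $t$ with }\|\mu_t\|\le j+2.
\end{equation}
Call a curve on a subinterval of $[0,1]$ an \emph{$i$-curve} if it has mass at most $i$, is $L_i$-Lipschitz, and satisfies \eqref{eq:clock} for all $j<i$. This notion involves only the stages before $i$.\\

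\noindent\underline{\it Avoiding the earlier cascades.} Suppose that the stages $j<i$ are complete. Put
\[
D_j(\mu)=\dist(F_j(\mu),\Theta_j)+(1-\Rt_j(\mu))_++(\|\mu\|-j-1)_+
\]
and $\widehat D_i=\min(1,D_1,\dots,D_{i-1})$. These functions are Lipschitz on bounded sets. We claim that, for $j<i$ and $\eta\le\frac18$, an $i$-curve spends time at most $C_i\eta$ in $\{D_j\le\eta\}$.

To see this, divide $[0,1]$ into intervals so short that $\Rt_j$ and the mass vary by at most $\frac18$ on each of them, along any $i$-curve. On an interval where the curve meets $\{D_j\le\eta\}$, we have $\Rt_j\ge\frac34$ and $\|\mu_t\|\le j+2$. By \eqref{eq:clock}, $F_j$ increases there with slope at least $\frac12$. It is thus within $\eta$ of $\Theta_j$ for a time at most $4\eta\,\#\Theta_j$, which proves the claim.

Choose $\eta_i\in(0,\frac1{32})$ so that every $i$-curve spends time at most $1/i$ in $\{\widehat D_i\le4\eta_i\}$. Then choose $\Delta_i\in(0,1/i]$ so that $\widehat D_i$ varies by at most $\eta_i$ in time $\Delta_i$ along every $i$-curve.\\

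\noindent\underline{\it Stage $i$.} Define
\begin{gather*}
\Theta_i=\{\theta\in\Delta_i\Z:\ |\theta|\le i\|f_i\|_\infty\},\\
\xi_i(\mu)=\min\Big(1,\ (i+1-\|\mu\|)_+,\ (\Rt_i(\mu)-1)_+,\ (\widehat D_i(\mu)/\eta_i-1)_+\Big).
\end{gather*}
The function $\xi_i$ is Lipschitz. It equals one on the open set
\[
\mathcal C_i=\{\|\mu\|<i,\ \Rt_i>2,\ \widehat D_i>2\eta_i\}.
\]
A cascade of stage $j<i$ has cutoff $\xi_j$, so its $k$-th term vanishes outside $\{D_j\le\sigma_{k-1}\}$. Let $a_i$ be obtained from $b_i$ by deleting all terms with $\sigma_{k-1}\le\eta_i$. Only finitely many terms remain, so $a_i$ is classical. Moreover, $a_i=b_i$ on $\{\widehat D_i>\eta_i\}$. In particular, $\xi_i$ vanishes outside $\{\|\mu\|<i+1,\ \Rt_{f_i}^{a_i}>1\}$.

For $\theta\in\Theta_i$ we can therefore form the cascade $(u^{i,\theta}_k)$ with data $(a_i,i+1,f_i,\theta,\xi_i)$. Set
\[
u^i=\sum_{\theta\in\Theta_i}\ \sum_{k\ge K_i}u_k^{i,\theta},
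\]
where $K_i$ is so large that $\sigma_{K_i-1}<\Delta_i$. At each $\mu$, at most one term of this sum is nonzero. Hence $|u^i|_m$ is the supremum of the numbers $|u_k^{i,\theta}|_m$, and $[u^i]$ is at most twice the supremum of the numbers $[u_k^{i,\theta}]$. By Lemma \ref{lem:size}, the series converges uniformly, and we may increase $K_i$ so that \eqref{eq:small} holds and
\begin{equation}\label{eq:tol}
|u^i|_0\le2^{-i}\ell_k\qquad\text{for the finitely many $k$ with }\sigma_{k-1}>\eta_i.
\end{equation}
This completes the induction. The function $u=\sum_iu^i$ satisfies the stated bounds and is a uniform limit of classical functions. In particular, $b$ is admissible.\\

\noindent\underline{\it Branching points.} Let $\mu_*\in\mathcal C_i$ be non-singular and supported in $B(0,i)$, with $F_i(\mu_*)=\theta\in\Theta_i$. We check that $\mu_*$ is a branching point. On the neighbourhood
\[
\mathcal N=\mathcal C_i\cap\{|F_i-\theta|<\Delta_i-\sigma_{K_i-1}\}
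\]
we have $\xi_i=1$ and $b=a_i+\big(\sum_{k\ge K_i}u_k^{i,\theta}+q\big)e_1$, where $q=\sum_{l>i}u^l$. Let $\mu\in\mathcal N$ and $|F_i(\mu)-\theta|\le\sigma_{k-1}$. If $l>i$ and $u^l(\cdot,\mu)\ne0$, then
\[
\eta_l<\widehat D_l(\mu)\le D_i(\mu)\le\sigma_{k-1}.
\]
So \eqref{eq:tol} gives $\|q(\cdot,\mu)\|_\infty\le\ell_k$, as required.\\

\noindent\underline{\it Solutions meet them.} Let $\mu_\bullet$ be as in the statement. Since $\mu_0$ is not an equilibrium, there are $f\in C_c^\infty(\R^d)$ and $0<T'<\min(T,1)$ such that $\Rt_f^b(\mu_t)>4$ on $[0,T']$. Choose $i>2/T'$ so large, and with $f_i$ so close to $f$, that on $[0,T']$
\[
\|\mu_t\|<i,\qquad\supp\mu_t\subset B(0,i),\qquad\frac{\diff}{\diff t}F_i(\mu_t)>3.
\]
The solution is an $i$-curve on $[0,T']$, and $\Rt_i(\mu_t)>2$ there by \eqref{eq:clock}. By the choice of $\eta_i$, there is $t\le T'-1/i$ with $\widehat D_i(\mu_t)>4\eta_i$. During $[t,t+\Delta_i]$, the solution stays in $\mathcal C_i$ and $F_i$ increases by more than $\Delta_i$. Hence $F_i(\mu_{t_*})\in\Theta_i$ at some time $t_*$ in this interval. The measure $\mu_{t_*}$ is non-singular by \eqref{eq:rep}, so it is a branching point.
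\end{proof}

\noindent We shall use a standard fact: in a compact metric space, every sequence of nonempty compact connected sets has a subsequence that converges in the Hausdorff distance to a compact connected set.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:dense} with $b_1=(1-\varepsilon)b^0$, and put $h=u/\varepsilon$. Then $|h|_1+[h]\le1$. The field \eqref{eq:V} is regular, satisfies \eqref{V1}, and has mean velocity $b$.\\

\noindent\underline{\it Continuity conditions.} Write $V=(1-\varepsilon)V^0+\varepsilon V^1$. Conditions \eqref{V2} and \eqref{V3} are preserved under convex combinations, so it suffices to check them for $V^1$. The definition of $[h]$ with $\tau=1$ shows that $\mu\mapsto h(\cdot,\mu)\mu$ is $3$-Lipschitz in the flat norm. This gives \eqref{V2}.

Let $\|\psi\|_{BL}\le1$, $\psi_\pm=\psi(\cdot\pm\tau e_1)$ and $\Psi=\frac12(\psi_+-\psi_-)$. Then $\|\Psi\|_\infty\le\tau$, $|\Psi|_{\Lip}\le1$, and
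\begin{align*}
\int\psi(x+\tau v)\diff(V^1[\mu]-V^1[\nu])={}&\int\Big(\frac{1+h(\cdot,\mu)}2\psi_++\frac{1-h(\cdot,\mu)}2\psi_-\Big)\diff(\mu-\nu)\\
&+\int\Psi\,\big(h(\cdot,\mu)-h(\cdot,\nu)\big)\diff\nu.
\end{align*}
The first integrand on the right is bounded by $1$ and is $(1+\tau)$-Lipschitz. The right-hand side is thus at most $(1+\tau+\omega(\tau))\|\mu-\nu\|$, which proves \eqref{V3}.\\

\noindent\underline{\it Part (i).} Take any solution starting from $\mu_0$. By Proposition \ref{prop:dense}, it reaches a branching point $\mu_*$ before time $T$. Solutions can be concatenated, so we may assume that $\mu_0=\mu_*$.

Let $b^n$ be classical velocities converging uniformly to $b$. By Lemma \ref{lem:flow}, the solutions with velocity $b^n$ and data in $\Gamma_K(\mu_*)$ form a compact connected set. Their masses, supports and Lipschitz constants are bounded uniformly in $n$ and $K$. By the Arzel\`a--Ascoli theorem, all these sets lie in one compact space of curves.

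Let $n\to\infty$ along a subsequence. Passing to the limit in the weak formulation, we get a compact connected set $\mathcal K_K$ of solutions with velocity $b$, whose set of initial values is $\Gamma_K(\mu_*)$. By Proposition \ref{prop:inst}, its diameter is at least $\varepsilon_0$ for large $K$. A Hausdorff limit of the sets $\mathcal K_K$ is then a connected set of solutions starting from $\mu_*$, with diameter at least $\varepsilon_0$. It has the cardinality of the continuum.\\

\noindent\underline{\it Part (ii).} We may assume that $O$ is open. Let $\varrho\in C_c^\infty(\R^d)$ be a probability density. Non-equilibria form an open set, so for small $\alpha>0$ the measure $(1-\alpha)\mu_0+\alpha\varrho$ is a non-singular non-equilibrium in $O$. Proposition \ref{prop:dense}, applied on a short time interval, provides a branching point $\mu_*\in O$.

By \eqref{eq:par}, $m_K=o(\sigma_K)$. Hence $\mu^K=(1-m_K/\|\mu_*\|)\mu_*$ satisfies \eqref{eq:near} for large $K$. The arcs $\Gamma_K(\mu^K)$ have uniformly bounded supports and shrink to $\mu_*$. A continuous selection would map them to connected sets of solutions with diameters tending to zero. This contradicts Proposition \ref{prop:inst}.\\

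\noindent\underline{\it Part (iii).} Keep $\mu_*\in O$. Let $\mathcal Y$ be the set of smooth $\rho\ge0$ supported in $\overline{B(\bar x,1)}$ with $\int\rho<\varepsilon'$, where $\varepsilon'\le\varepsilon_0$ is so small that $\mu_*+\mathcal Y\subset O$. In the $C^\infty$ topology, $\mathcal Y$ is an open subset of a complete metric space, hence a Baire space. Every measure in $\mu_*+\mathcal Y$ satisfies \eqref{eq:near} for all $K$.

Let $S_N(\rho)$ be the lattice approximate solution with datum $\mu_*+\rho$. Its initial weights depend continuously on $\rho$. Under the hypothesis of (iii), the weights in \eqref{eq:LAS} are continuous functions of the weights at the previous step. So $S_N$ is continuous on $\mathcal Y$.

Suppose that $S_N(\rho)$ converges for every $\rho\in\mathcal Y$. Then the closed sets
\[
\{\rho:\ \dist(S_N(\rho),S_n(\rho))\le\varepsilon_0/8\ \text{ for all }N\ge n\}
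\]
cover $\mathcal Y$. One of them contains a nonempty open set $\mathcal Y'$. After shrinking $\mathcal Y'$, the set $S_n(\mathcal Y')$ has diameter at most $\varepsilon_0/4$. Then $S_N(\mathcal Y')$ has diameter at most $\varepsilon_0/2$ for all $N\ge n$.

Fix $\rho\in\mathcal Y'$, and $K\ge K_0$ so large that $\Gamma=\Gamma_K(\mu_*+\rho)$ lies in $\mu_*+\mathcal Y'$. A Hausdorff limit of the sets $S_N(\Gamma-\mu_*)$ is a connected set of solutions with set of initial values $\Gamma$ and diameter at most $\varepsilon_0/2$. This contradicts Proposition \ref{prop:inst}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Take $V^0[\mu]=\mu\otimes\delta_{e_1}$ and $\varepsilon=\frac14$ in Theorem \ref{thm:main}.

In case (a), $b\cdot e_1\ge\frac12$, so $0$ is the only equilibrium in $\M_c$. If $\mu_0$ is a probability measure, then so are $\mu_*$ and all points of the arcs in the proof of (ii). A Lipschitz semigroup would give a continuous selection on them, which is impossible.

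In case (b), the mass is strictly increasing, so there are no equilibria. By \eqref{eq:rep}, every solution is non-singular at all positive times. Apply (i) at time $T/2$.

The last assertion follows from (iii).
\end{proof}

\section{Continuity with respect to initial data}\label{sec:osgood}

\noindent Condition \eqref{V3} concerns Euler steps, and a solution need not be tangent to its Euler step in the flat norm. We show that a mollified solution follows the Euler step with a controlled error.

\begin{proof}[Proof of Theorem \ref{thm:osgood}]
Let $b$ be the mean velocity of $V$. Constants may depend on $T$ and on bounds for the masses and supports of the measures involved. Solutions are $C$-Lipschitz in time by \eqref{eq:weak}, and $Q$ is $C$-Lipschitz.\\

\noindent\underline{\it Dependence of $b$ on the measure.} Let $\beta=b(\cdot,\mu)-b(\cdot,\nu)$. Then $\|\beta\|_{BL}\le C$ and
\[
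\int|\beta|^2\diff\nu=\int\beta\cdot b(\cdot,\mu)\diff(\nu-\mu)+\int\beta(x)\cdot v\diff(V[\mu]-V[\nu]).
\]
The velocities are bounded, so \eqref{V2} applies to the last integral. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:holder}
\int|b(\cdot,\mu)-b(\cdot,\nu)|\diff\nu\le C\|\mu-\nu\|^{1/2}.
\end{equation}

\noindent\underline{\it Consistency.} Let $\mu_\bullet$ be a solution, $0<\tau\le\eta\le1$, and $\bar\mu_t=\mu_t*\varrho_\eta$, where $\varrho_\eta$ is a standard even mollifier. Then $\|\bar\mu_t-\mu_t\|\le C\eta$. We claim that
\begin{equation}\label{eq:consistency}
\|\bar\mu_{t+\tau}-E_\tau\bar\mu_t-\tau Q[\bar\mu_t]\|\le C\tau\big(\sqrt\eta+\tau/\eta\big).
\end{equation}
It suffices to test with smooth $\psi$ such that $\|\psi\|_{BL}\le1$. The function $\psi_\eta=\psi*\varrho_\eta$ satisfies $\|\nabla\psi_\eta\|_{BL}\le C/\eta$. By \eqref{eq:weak} and \eqref{V2},
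\[
\int\psi\diff(\bar\mu_{t+\tau}-\bar\mu_t)=\tau\int\nabla\psi_\eta\cdot b(\cdot,\mu_t)\diff\mu_t+\tau\int\psi\diff Q[\bar\mu_t]+O(\tau\eta+\tau^2/\eta).
\]
Using first the Lipschitz continuity of $b$ in $x$ and then \eqref{eq:holder}, we get
\begin{align*}
\int\nabla\psi_\eta\cdot b(\cdot,\mu_t)\diff\mu_t&=\int\nabla\psi\cdot b(\cdot,\mu_t)\diff\bar\mu_t+O(\eta)\\
&=\int\nabla\psi(x)\cdot v\diff V[\bar\mu_t]+O(\sqrt\eta).
\end{align*}
It remains to estimate
\[
\int\big(\psi(x+\tau v)-\psi(x)-\tau\nabla\psi(x)\cdot v\big)\diff V[\bar\mu_t].
\]
The integrand is $2\tau$-Lipschitz in $v$. Let $\chi_j=\chi(\cdot/\eta-j)$, $j\in\Z^d$, with $\chi$ as in Section \ref{sec:cascade}. By regularity, replacing $\kappa_{x,\bar\mu_t}$ with $\sum_j\chi_j(x)\kappa_{\eta j,\bar\mu_t}$ changes the integral by $O(\tau\eta)$. After this replacement it equals
\[
\sum_j\int_0^\tau\!\!\iint\big(\nabla\psi(x+rv)-\nabla\psi(x)\big)\cdot v\ \chi_j(x)\bar\mu_t(x)\diff x\diff\kappa_{\eta j,\bar\mu_t}(v)\diff r.
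\]
Moving the translation onto the density, we bound this by $C\tau^2\sum_j\|\nabla(\chi_j\bar\mu_t)\|_{L^1}\le C\tau^2/\eta$. This proves \eqref{eq:consistency}.\\

\noindent\underline{\it Conclusion.} Let $\nu_\bullet$ be a second solution and take $\eta=\tau^{2/3}$. By \eqref{eq:consistency} and \eqref{V3},
\[
\|\bar\mu_{t+\tau}-\bar\nu_{t+\tau}\|\le(1+C\omega(\tau))\|\bar\mu_t-\bar\nu_t\|+C\tau^{4/3}.
\]
Iterate this inequality and remove the mollification. For $D(t)=\|\mu_t-\nu_t\|$, we obtain
\[
D(t)\le e^{C(t-t_0)\omega(\tau)/\tau}\big(D(t_0)+C\tau^{1/3}\big),\qquad0\le t_0\le t\le T,\quad0<\tau\le1.
\]
Take $\tau=\tau_m=64^{-m}$. It follows that $D$ needs a time at least $\tau_m\log2/(C\omega(\tau_m))$ to grow from $C4^{-m}$ to $C4^{1-m}$. These times have infinite sum, because
\[
\int_{\tau_m}^{\tau_{m-1}}\frac{\diff\tau}{\omega(\tau)}\le\frac{64\,\tau_m}{\omega(\tau_m)}.
\]
So for every $m$ there is $m'$ such that $D(0)\le C4^{-m'}$ implies $D\le C4^{-m}$ on $[0,T]$. In particular, solutions are unique. The lattice approximate solutions are precompact and have only one limit point, so they converge. Their uniform bounds pass to the limit. The constants above are therefore uniform for data of uniformly bounded mass and support, which gives uniform continuity.
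\end{proof}

\appendix
\section{Lipschitz continuity in other Wasserstein distances}\label{app}

\noindent For $p>1$, a $W_p$-Lipschitz field cannot exchange mass between distinct atoms to first order. We combine this observation with the passage from optimal to arbitrary couplings used for dissipative fields in \cite{CSS2}.

\begin{proof}[Proof of Theorem \ref{thm:Wp}]
Let $\Omega_n$ be the set of $n$-tuples $\mathbf x=(x_1,\dots,x_n)$ of distinct points of the open ball $B(0,R)$. Put $|\mathbf x|_p^p=\frac1n\sum_i|x_i|^p$ and $\mu^{\mathbf x}=\frac1n\sum_i\delta_{x_i}$. Let $\beta_i(\mathbf x)$ be the mean velocity of $V[\mu^{\mathbf x}]$ at $x_i$.

Fix $\mathbf x\in\Omega_n$ and let $\mathbf y\to\mathbf x$. An optimal plan between $V[\mu^{\mathbf x}]$ and $V[\mu^{\mathbf y}]$ has cost at most $L^p|\mathbf x-\mathbf y|_p^p$. Its mass over the pairs $(x_i,y_j)$ with $i\ne j$ is therefore $O(|\mathbf x-\mathbf y|_p^p)$. Let $\pi_i$ be its part over $(x_i,y_i)$, which has mass at most $1/n$. Since the velocities are bounded,
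\[
\beta_i(\mathbf x)-\beta_i(\mathbf y)=n\int(v-v')\diff\pi_i+O(|\mathbf x-\mathbf y|_p^p).
\]
H\"older's inequality gives
\[
|\beta(\mathbf x)-\beta(\mathbf y)|_p\le L|\mathbf x-\mathbf y|_p+O(|\mathbf x-\mathbf y|^p_p).
\]
As $p>1$, the map $\beta$ is continuous and is $L$-Lipschitz on every segment contained in $\Omega_n$. The segment from $\mathbf x$ to $\mathbf y$ can leave $\Omega_n$ only if $y_i-y_j$ is parallel to $x_i-x_j$ for some $i\ne j$. As $d\ge2$, this happens only for a null set of $\mathbf y$. By continuity, $\beta$ is $L$-Lipschitz on all of $\Omega_n$.

Exchanging $x_i$ and $x_j$ now gives $|\beta_i(\mathbf x)-\beta_j(\mathbf x)|\le L|x_i-x_j|$. By Kirszbraun's theorem, the mean velocity of $V[\mu^{\mathbf x}]$ extends to an $L$-Lipschitz field on $\R^d$.

Let $\pi$ be any coupling of two probability measures $\mu,\nu$ supported in $B(0,R)$. Approximate it narrowly by measures $\frac1n\sum_i\delta_{(x_i,y_i)}$ with $\mathbf x,\mathbf y\in\Omega_n$. Along a subsequence, the two Lipschitz fields converge locally uniformly. By continuity of $V$, their limits are versions of the mean velocities $b(\cdot,\mu)$ and $b(\cdot,\nu)$ defined by disintegration. Hence
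\begin{equation}\label{eq:total}
\int|b(x,\mu)-b(y,\nu)|^p\diff\pi\le L^p\int|x-y|^p\diff\pi.
\end{equation}

By the superposition principle \cite[Theorem 8.2.1]{AGS}, two solutions are the time marginals of random curves satisfying $\dot X_t=b(X_t,\mu_t)$ and $\dot Y_t=b(Y_t,\nu_t)$. Couple these curves so that $(X_0,Y_0)$ is optimal. By \eqref{eq:total}, $\|\dot X_t-\dot Y_t\|_{L^p}\le L\|X_t-Y_t\|_{L^p}$ for almost every $t$. Gronwall's lemma gives the estimate.

For $p=1$, Corollary \ref{cor:examples}(a) is a counterexample in every dimension, since $W_1$ and the flat metric are equivalent on probability measures supported in a fixed ball. For $d=1$, we use the splitting field of \cite{P}. If $q_\mu$ is the quantile function of $\mu$, let $V[\mu]$ be the image of Lebesgue measure on $(0,1)$ under $y\mapsto(q_\mu(y),\operatorname{sign}(y-\frac12))$. This field is $1$-Lipschitz for every $W_p$, and both $\delta_0$ and $\frac12(\delta_{-t}+\delta_t)$ are solutions starting from $\delta_0$.
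\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
L.~Ambrosio and P.~Bernard.
\newblock Uniqueness of signed measures solving the continuity equation for Osgood vector fields.
\newblock {\em Rend. Lincei Mat. Appl.}, 19:237--245, 2008.

\bibitem{AGS}
L.~Ambrosio, N.~Gigli, and G.~Savar\'e.
\newblock {\em Gradient flows in metric spaces and in the space of probability measures}.
\newblock Birkh\"auser, Basel, second edition, 2008.

\bibitem{CCDP}
F.~Camilli, G.~Cavagnari, R.~De~Maio, and B.~Piccoli.
\newblock Superposition principle and schemes for measure differential equations.
\newblock {\em Kinet. Relat. Models}, 14(1):89--113, 2021.

\bibitem{CSS1}
G.~Cavagnari, G.~Savar\'e, and G.~E. Sodini.
\newblock Dissipative probability vector fields and generation of evolution semigroups in Wasserstein spaces.
\newblock {\em Probab. Theory Related Fields}, 185:1087--1182, 2023.

\bibitem{CSS2}
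G.~Cavagnari, G.~Savar\'e, and G.~E. Sodini.
\newblock A Lagrangian approach to totally dissipative evolutions in Wasserstein spaces.
\newblock arXiv:2305.05211, 2023.

\bibitem{CK}
R.~Colombo and A.~Kumar.
\newblock Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields.
\newblock arXiv:2601.12096, 2026.

\bibitem{CL}
G.~Crippa and M.~L\'ecureux-Mercier.
\newblock Existence and uniqueness of measure solutions for a system of continuity equations with non-local flow.
\newblock {\em NoDEA Nonlinear Differential Equations Appl.}, 20:523--537, 2013.

\bibitem{DGMS}
C.~D\"ull, P.~Gwiazda, A.~Marciniak-Czochra, and J.~Skrzeczkowski.
\newblock Measure differential equation with a nonlinear growth/decay term.
\newblock arXiv:2109.14987, 2021.

\bibitem{book}
C.~D\"ull, P.~Gwiazda, A.~Marciniak-Czochra, and J.~Skrzeczkowski.
\newblock {\em Spaces of measures and their applications to structured population models}.
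\newblock Cambridge University Press, Cambridge, 2022.

\bibitem{GLM}
P.~Gwiazda, T.~Lorenz, and A.~Marciniak-Czochra.
\newblock A nonlinear structured population model: Lipschitz continuity of measure-valued solutions with respect to model ingredients.
\newblock {\em J. Differential Equations}, 248(11):2703--2735, 2010.

\bibitem{Ha}
P.~Hartman.
\newblock A differential equation with non-unique solutions.
\newblock {\em Amer. Math. Monthly}, 70:255--259, 1963.

\bibitem{IS}
M.~Inversi and G.~Stefani.
\newblock Lagrangian stability for a system of non-local continuity equations under Osgood condition.
\newblock arXiv:2301.11822, 2023.

\bibitem{La}
M.~Lavrentieff.
\newblock Sur une \'equation diff\'erentielle du premier ordre.
\newblock {\em Math. Z.}, 23:197--209, 1925.

\bibitem{Ma}
S.~Maniglia.
\newblock Probabilistic representation and uniqueness results for measure-valued solutions of transport equations.
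\newblock {\em J. Math. Pures Appl.}, 87:601--626, 2007.

\bibitem{Os}
W.~F. Osgood.
\newblock Beweis der Existenz einer L\"osung der Differentialgleichung $dy/dx=f(x,y)$ ohne Hinzunahme der Cauchy-Lipschitz'schen Bedingung.
\newblock {\em Monatsh. Math. Phys.}, 9:331--345, 1898.

\bibitem{P}
B.~Piccoli.
\newblock Measure differential equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 233(3):1289--1317, 2019. arXiv:1708.09738.

\bibitem{PR}
B.~Piccoli and F.~Rossi.
\newblock Measure dynamics with probability vector fields and sources.
\newblock {\em Discrete Contin. Dyn. Syst.}, 39(11):6207--6230, 2019.

\bibitem{Pi}
R.~T. Pierrehumbert.
\newblock Tracer microstructure in the large-eddy dominated regime.
\newblock {\em Chaos Solitons Fractals}, 4:1091--1110, 1994.

\bibitem{Pl}
A.~Pli\'s.
\newblock On non-uniqueness in Cauchy problem for an elliptic second order differential equation.
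\newblock {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 11:95--100, 1963.

\end{thebibliography}

\end{document}
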